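\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\free}{\mathfrak f}
\newcommand{\nh}{\nabla_{\!h}}
\newcommand{\Leaf}{\operatorname{Leaf}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\y}{\mathbf y}

\begin{document}

\title[Monotone sets in Carnot algebras of arbitrary step]{Monotone sets and horizontally affine functions on Carnot algebras of arbitrary step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{53C17, 22E25, 49Q15}
\keywords{Carnot algebras; monotone sets; horizontally affine functions.}

\begin{abstract}
We prove a structure theorem for monotone sets that holds in every Carnot algebra. If a monotone set has locally finite Euclidean perimeter, then the horizontal leaf of its boundary through almost every point is the projection of a leaf of the zero set of a horizontally affine polynomial on a free Carnot algebra. We also describe all horizontally monotone polynomials. Up to step 3, such a polynomial either has constant horizontal normal or is a function of a horizontally affine one. This dichotomy fails in step 4, even in an algebra where all sets with constant normal are half-spaces.
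\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sect:intro}

In this paper we show that, whatever the step of the ambient Carnot algebra, boundaries of monotone sets with locally finite Euclidean perimeter are built from zero sets of horizontally affine functions. One function is not enough in general. It has to be allowed to change from one horizontal leaf of the boundary to another, and to live on a free algebra of higher step.

We begin with some definitions, see Section~\ref{sect:prelim} for details. Let $\g=\g_1\oplus\dots\oplus\g_s$ be a Carnot algebra of step $s$, rank $r\ge2$ and dimension $n$, viewed also as a group, and write $Y^t:=tY$. A function $f:\g\to\R$ is \emph{h-affine}, respectively \emph{h-monotone}, if $t\mapsto f(x\cdot Y^t)$ is affine, respectively monotone, for all $(x,Y)\in\g\times\g_1$. A measurable set $E\subset\g$ is \emph{monotone} if, for a.e.\ $(x,Y)\in\g\times\g_1$, the function $t\mapsto\mathbf 1_E(x\cdot Y^t)$ agrees a.e.\ with a monotone function. Examples are the measurable precisely monotone sets, i.e., those for which $\mathbf 1_E$ is h-monotone.

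Monotone sets were introduced by Cheeger and Kleiner \cite{CK} in their study of embeddings of the Heisenberg group into $L^1$, and they are local minimizers of the horizontal perimeter \cite{R}. They are half-spaces in the Heisenberg algebras and in some other step-2 algebras \cite{CK,NY,M}. Le Donne, Morbidelli and Rigot \cite{LMR} determined the h-affine functions in step 2, and obtained in this way monotone sets that are not half-spaces. Morbidelli and Rigot \cite{MR} proved that sublevel sets of h-affine functions account for all measurable precisely monotone sets in step 2 and rank 3, and raised the question of a classification in step 3 and higher. There the same statement is false: locally integrable h-affine functions are polynomials \cite{ALD}, whereas sets with constant horizontal normal are monotone and need not have algebraic boundary \cite{BLD}. We know of no structure theorem for boundaries of monotone sets that is valid in every step.

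To state ours, let $E$ be a monotone set with locally finite Euclidean perimeter. Let $\mu_E$ be its horizontal perimeter measure, $\nu_E\in\g_1^*$ its horizontal normal, and $\partial E:=\operatorname{spt}\mu_E$. Starting from $x$, consider the points
\begin{equation}\label{e:chains}
x\cdot Y_1\cdots Y_k,\qquad\text{where } Y_{i+1}\in\Ker\nu_E(x\cdot Y_1\cdots Y_i)\ \text{ for }0\le i<k.
\end{equation}
Although $\nu_E$ is only defined $\mu_E$-a.e., we shall see that \eqref{e:chains} makes sense for $\mu_E$-a.e.\ $x$ and Lebesgue a.e.\ successive choice of $Y_1,\dots,Y_k$. The \emph{horizontal leaf} $\Leaf_x(E)$ is the smallest closed set that contains, for every $k$, almost all of these points.

Next, let $f$ be an h-affine polynomial with $f(0)=0$ and with horizontal differential $\nh f(0)\neq0$. We denote by $\Leaf(f)$ the set of endpoints of the horizontal polygonal paths from $0$ whose vertices all lie in $\{f=0,\ \nh f\ne0\}$. Finally, for $\sigma\ge s$, let $\free_{r,\sigma}$ be the free step-$\sigma$ Carnot algebra over $\g_1$ and let $\pi:\free_{r,\sigma}\to\g$ be the canonical Carnot morphism.

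\begin{theorem}\label{thm:main}
For every Carnot algebra $\g$ there is $\sigma\geq s$ with the following property. Let $E\subset\g$ be monotone, with locally finite Euclidean perimeter. Then for $\mu_E$-a.e.\ $x$ there is an h-affine polynomial $f$ on $\free_{r,\sigma}$ such that
\begin{enumerate}
\item[(i)] $f(0)=0$ and $\nh f(0)=\nu_E(x)$;
\item[(ii)] $\Leaf_x(E)=\overline{x\cdot\pi(\Leaf(f))}\subset\partial E$.
\end{enumerate}
Moreover, the Zariski closure of $\Leaf_x(E)$ is the Zariski closure of the image of a rational map whose degree is bounded in terms of $\g$.
\end{theorem}

Thus, for a given $\g$, all leaves come from one finite dimensional space of h-affine polynomials. In rank 2 a leaf is a single horizontal line. At the other extreme are the \emph{hypergenerated} algebras of \cite{LNPV}, where every hyperplane $W\subset\g_1$ generates $W\oplus[\g,\g]$. There the leaves have codimension one.

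\begin{corollary}\label{cor:hyper}
If $\g$ is hypergenerated and $E$ is as in Theorem~\ref{thm:main}, then $\mu_E$ is concentrated on countably many algebraic hypersurfaces, of degree bounded in terms of $\g$.
\end{corollary}

When $E$ is a sublevel set of an h-monotone polynomial, a single h-affine function serves for all leaves, and we obtain a complete description.

\begin{theorem}\label{thm:poly}
A polynomial $u$ on a Carnot algebra $\g$ is h-monotone if and only if there are a polynomial $q\ge0$ on $\g$ and an h-affine polynomial $f$ on some $\free_{r,\sigma}$ such that
\[\nh(u\circ\pi)=(q\circ\pi)\,\nh f .\]
\end{theorem}

Up to step 3 this yields only the two known sources of monotone sets.

\begin{theorem}\label{thm:step3}
Let $u$ be an h-monotone polynomial on a Carnot algebra $\g$ of step at most $3$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $u=\varphi\circ f$, where $f$ is an h-affine polynomial on $\g$ and $\varphi$ is a polynomial in one variable;
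\item[(ii)] $\nh u=q\,\xi$, where $q\ge0$ and $\xi\in\g_1^*$ is constant.
\end{enumerate}
\end{theorem}

A Carnot algebra is \emph{semigenerated} \cite{LM} if its non trivial sets with constant horizontal normal are vertical half-spaces. Theorem~\ref{thm:step3} might suggest that in such algebras every monotone set is a sublevel set of an h-affine function. This is false.

\begin{theorem}\label{thm:example}
There is a semigenerated Carnot algebra of step $4$, rank $4$ and dimension $15$ containing a precisely monotone set, bounded by a smooth algebraic hypersurface, that does not agree a.e.\ with a sublevel set of any h-affine polynomial. The same algebra contains precisely monotone sets with smooth non algebraic boundary.
\end{theorem}

Let us outline the proof of Theorem~\ref{thm:main}. The perimeter induces a measure on the set of horizontal directions tangent to $\partial E$. We first show that this measure evolves polynomially under the flow along horizontal lines. This is a sub-Riemannian counterpart of Hamel's equation \cite{H} for metrics whose geodesics are straight lines. It implies that sliding along tangent lines preserves null sets and that $\nu_E$ is approximately differentiable. We then prove that the points \eqref{e:chains} depend rationally on the parameters. The key observation is that a first derivative of a family of rational functions is again rational, so that the induction on $k$ never requires a second derivative. Finally we obtain $f$ by integrating twice a skew-symmetric form attached to the leaf. The propagation of algebraicity along chains of rational curves is a familiar idea in complex geometry, see \cite{HM}, and the last step uses Chen's iterated integrals.

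Theorem~\ref{thm:main} falls short of a full classification in two respects. It does not say which families of leaves assemble into the boundary of a monotone set. And the assumption on the Euclidean perimeter, which holds for semialgebraic sets and for sets with Lipschitz boundary, is not automatic \cite{BLD}. We do not know whether it can be removed.

Section~\ref{sect:prelim} fixes the notation and gives a way to construct h-affine functions. Section~\ref{sect:lines} studies the flow along tangent lines. Theorem~\ref{thm:main} and Corollary~\ref{cor:hyper} are proved in Section~\ref{sect:leaves}, and Theorems~\ref{thm:poly}, \ref{thm:step3} and~\ref{thm:example} in Section~\ref{sect:poly}. Section~\ref{sect:appendix} contains three elementary lemmas.

\section{Carnot algebras and horizontally affine functions}\label{sect:prelim}

We equip $\g$ with the Baker--Campbell--Hausdorff product. Each $Y\in\g$ is identified with a left-invariant vector field, so tangent spaces of submanifolds are regarded as subspaces of $\g$. The horizontal differential of $u$ is the map $\nh u:\g\to\g_1^*$ given by $\nh u(x)(Y):=Yu(x)$. The \emph{weighted degree} of a polynomial is computed by giving weight $i$ to the coordinates on $\g_i$. Horizontal derivatives lower it.

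For general facts on sets of finite perimeter we refer to \cite{AFP}. The measure $\mu_E$ and the normal $\nu_E$ are given by the polar decomposition $\nh\mathbf 1_E=\nu_E\,\mu_E$, for some Euclidean norm on $\g_1^*$. The set $E$ has \emph{constant horizontal normal} if $\nu_E$ is constant $\mu_E$-a.e.

\begin{lemma}\label{lem:primitive}
Let $\eta:\free_{r,\sigma}\to\g_1^*$ be polynomial of weighted degree $k<\sigma$. Then $\eta=\nh v$ for a polynomial $v$ of weighted degree at most $k+1$.
\end{lemma}

\begin{proof}
Fix a basis $X_1,\dots,X_r$ of $\g_1$. For a word $w$ of length at most $\sigma$ in the letters $1,\dots,r$, let $c_w(x)$ be the coefficient of $w$ in $\exp x$, computed in the truncated tensor algebra. By the shuffle relations, the $c_w$ with $w$ of length at most $k$ span the polynomials of weighted degree at most $k$, see \cite{Re}. Since $X_i\exp x=(\exp x)X_i$, we have $X_ic_{wj}=\delta_{ij}c_w$, and the lemma follows.
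\end{proof}

\begin{corollary}\label{cor:integrate}
Let $\Omega:\free_{r,\sigma}\to\Lambda^2\g_1^*$ be polynomial of weighted degree at most $\sigma-2$, and let $\xi\in\g_1^*$. There is an h-affine polynomial $f$ with $f(0)=0$, $\nh f(0)=\xi$, and $Y(\nh f)=\Omega(Y,\cdot)$ for all $Y\in\g_1$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:primitive}, applied to each component, gives $\eta$ with $\eta(0)=\xi$ and $Y\eta=\Omega(Y,\cdot)$. Applied again, it gives $f$ with $f(0)=0$ and $\nh f=\eta$. Then $Y^2f=\Omega(Y,Y)=0$.
\end{proof}

\section{Horizontal lines in the boundary of a monotone set}\label{sect:lines}

In this section and the next, $E$ is as in Theorem~\ref{thm:main}. By Fubini's theorem we can fix $X\in\g_1$ such that $\nu_E(X)\ne0$ $\mu_E$-a.e. We set
\[\mu:=|X\mathbf 1_E|,\qquad \nu:=\nu_E/\nu_E(X).\]
Then $\mu$ and $\mu_E$ have the same null sets, and $|Y\mathbf 1_E|=|\nu(Y)|\,\mu$ for $Y\in\g_1$. We choose a Borel representative $x\mapsto\nu_x$ with $\nu_x(X)=1$ everywhere.

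By De Giorgi's theorem in $\R^n$, the measure $\mu$ is equivalent to the restriction of the Euclidean measure $\mathcal H^{n-1}$ to a Borel set $R$. This set is covered by countably many $C^1$ hypersurfaces $S_i=\{F_i=0\}$, with $dF_i\neq0$, and
\begin{equation}\label{e:tangent}
T_xS_i\cap\g_1=\Ker\nu_x\qquad\text{for $\mu$-a.e. }x\in S_i.
\end{equation}

Fix a complement $H$ of $\R X$ in $\g_1$. For $x\in\g$ and $y\in H$ set
\[Y(x,y):=y-\nu_x(y)X\in\Ker\nu_x,\qquad \Phi_y(x):=x\cdot Y(x,y).\]
Let $m$ be the image of $\mu\otimes dy$ under $(x,y)\mapsto(x,Y(x,y))$. It is a Radon measure on $\g\times\g_1$. The flow $\tau_t(x,Y):=(x\cdot Y^t,Y)$ preserves the Lebesgue measure, which we use to identify functions with measures.

\begin{proposition}\label{prop:hamel}
The map $t\in(0,\infty)\mapsto\tau_t^*m$ is polynomial. Consequently $\tau_t^*m$ is equivalent to $m$ for all $t\in\R$.
\end{proposition}

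\begin{proof}
Let $\partial$ be the derivative in the variable $Y$ in the direction $X$, and let $D_t:=\tau_t^*\partial$. This is a divergence free vector field on $\g\times\g_1$, polynomial in $t$, say of degree at most $K$. Its $t$-derivative is $D_t'=-\tau_t^*X$, where $X$ acts on the variable $x$. In particular $[D_t,D_t']=0$.

Let $\chi_t$ be the characteristic function of $E_t:=\tau_t^{-1}(E\times\g_1)$, a set of locally finite perimeter. Since $\partial\chi_0=0$, we have $D_t\chi_t=0$. For $t>0$ set $w_t:=|\chi_t-\chi_0|$. The derivative of $\chi_0$ along the flow has total variation $\Lambda:=|\nu_x(Y)|\,d\mu(x)\,dY$. As $\chi_0$ is monotone on almost every orbit,
\[w_t=\int_0^t\tau_{t'}^*\Lambda\,dt'.\]
Writing $Y=y+aX$, we have $|\nu_x(Y)|=|\nu_x(y)+a|$, whence $\partial^2\Lambda=2m$. Therefore, in the sense of distributions,
\begin{equation}\label{e:m}
2\,\tau_t^*m=D_t^2\,\partial_tw_t .
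\end{equation}

We claim that $A_t:=D_tw_t$ is polynomial in $t>0$. Let $\vartheta_t$ be the Lebesgue density of $E_t$. We have $w_t=\chi_t+\chi_0-2\chi_t\chi_0$, and the product rule for bounded $BV$ functions reads $D_t(\chi_t\chi_0)=\vartheta_tD_t\chi_0+\vartheta_0D_t\chi_t$. Hence
\[A_t=(1-2\vartheta_t)\,D_t\chi_0 .\]
Fix $0<t_0<\dots<t_{K+1}$, and let $N$ be the Euclidean normal of $E_0$. At almost every point $z$ of the reduced boundary of $E_0$, each $\vartheta_{t_j}(z)$ belongs to $\{0,\frac12,1\}$ and the following holds.
\begin{enumerate}
\item[(a)] If $\vartheta_{t_j}(z)=\frac12$, then $D_{t_j}(z)$ is orthogonal to $N(z)$. Indeed, the normals of $E_0$ and $E_{t_j}$ agree up to sign a.e.\ on the intersection of their reduced boundaries, and $D_{t_j}\chi_{t_j}=0$.
\item[(b)] There are no $i<j$ with $\{\vartheta_{t_i}(z),\vartheta_{t_j}(z)\}=\{0,1\}$. Otherwise the set $\{\chi_{t_i}\ne\chi_{t_j}\}$ would have density $1$ at $z$. By monotonicity $\chi_0=\chi_{t_i}$ a.e.\ on this set, which contradicts $\vartheta_0(z)=\frac12$.
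\end{enumerate}
Thus there is a Borel function $\epsilon$ with values $\pm1$, independent of $j$, such that $A_{t_j}=\epsilon\,D_{t_j}\chi_0$ for all $j$. Every divided difference of order $K+1$ of $A_t$ therefore vanishes, which proves the claim.

Since $D_t\partial_tw_t=A_t'-D_t'w_t$ and $[D_t,D_t']=0$, identity \eqref{e:m} becomes
\[2\,\tau_t^*m=D_tA_t'-D_t'A_t,\]
which is polynomial in $t>0$.

By Lagrange interpolation, $\tau_t^*m=p(\cdot,t)\,\rho$ for $t>0$, where $\rho:=\sum_{j=1}^{2K+1}\tau_j^*m$ and $p(z,\cdot)$ is a non zero polynomial for $\rho$-a.e.\ $z$. By Fubini's theorem, $\tau_t^*m$ is equivalent to $\rho$ for a.e.\ $t>0$. Every real number is a difference of two such values of $t$, and the last assertion follows.
\end{proof}

In the coordinates $(x,y)$ the map $\tau_1$ is given $m$-a.e.\ by $(x,y)\mapsto(\Phi_y(x),y)$. We deduce the following.

\begin{corollary}\label{cor:qi}
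For a.e.\ $y\in H$ the measure $(\Phi_y)_*\mu$ is equivalent to $\mu$.
\end{corollary}

We call a map \emph{countably $C^1$}, with respect to a measure, if almost all of its domain is covered by countably many Borel sets on each of which it agrees with a $C^1$ map defined on an open set.

\begin{proposition}\label{prop:lusin}
The map $\nu$ is countably $C^1$ with respect to $\mu$.
\end{proposition}

\begin{proof}
The velocity of $a\mapsto x\cdot(Y+aX)$ at $a=0$ is $J(Y):=\int_0^1e^{-t\ad Y}X\,dt$. For $\mu$-a.e.\ $x'\in S_i$, the polynomial $Y\in\Ker\nu_{x'}\mapsto J(Y)F_i(x')$ takes the value $XF_i(x')\ne0$ at $Y=0$, by \eqref{e:tangent}. Hence it is non zero a.e. By Proposition~\ref{prop:hamel}, for $m$-a.e.\ $(x,Y)$ there is therefore $i$ such that
\[F_i(x\cdot Y)=0\quad\text{and}\quad (J(Y)F_i)(x\cdot Y)\ne0 .\]
Set $G_{i,y}(x,a):=F_i(x\cdot(y+aX))$. We have shown that, for a.e.\ $y$ and $\mu$-a.e.\ $x$, the point $(x,-\nu_x(y))$ lies in one of the sets $\{G_{i,y}=0,\ \partial_aG_{i,y}\ne0\}$. By the implicit function theorem, each of these is a countable union of graphs of $C^1$ functions of $x$. So $x\mapsto\nu_x(y)$ is countably $C^1$ for a.e.\ $y$, and in particular for all $y$ in some basis of $H$.
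\end{proof}

\section{Monotone sets in arbitrary Carnot algebras}\label{sect:leaves}

For $\y=(y_1,\dots,y_k)\in H^k$ set
\[\Psi_k(x;\y):=\Phi_{y_k}\circ\dots\circ\Phi_{y_1}(x),\qquad \Psi_0(x):=x.\]
These maps parametrize the points \eqref{e:chains}, and $\Leaf_x(E)$ is the closure of the union of the essential ranges of the maps $\Psi_k(x;\cdot)$. By Corollary~\ref{cor:qi}, the map $\Psi_k(\cdot\,;\y)$ preserves the class of $\mu$ for a.e.\ $\y$. Thus a property that holds $\mu$-a.e.\ also holds at $\Psi_k(x;\y)$ for $\mu$-a.e.\ $x$ and a.e.\ $\y$. In particular, for $\mu$-a.e.\ $x$, the leaf is not affected by a given change of the representative of $\nu$, and
\begin{equation}\label{e:inclusion}
\Leaf_x(E)\subset\partial E .
\end{equation}
By Proposition~\ref{prop:lusin}, it also follows that $\Psi_k$ is countably $C^1$ with respect to $\mu\otimes d\y$.

The proof of Theorem~\ref{thm:main} has three steps. We show that $\Psi_k(x;\cdot)$ is rational, we study the Zariski closure of its image, and we construct $f$.

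\begin{proposition}\label{prop:rational}
There are integers $d_k$, depending only on $\g$, such that for $\mu$-a.e.\ $x$ each component of $\Psi_k(x;\cdot)$ agrees a.e.\ with a rational function of degree at most $d_k$.
\end{proposition}

\begin{proof}
The case $k=0$ is trivial. Assume the statement for $k$. Since the group law is polynomial and
\begin{equation}\label{e:recursion}
\Psi_{k+1}(x;\y,y)=\Psi_k(x;\y)\cdot\big(y-\nu_{\Psi_k(x;\y)}(y)X\big),
\end{equation}
it suffices to prove that $\y\mapsto\nu_{\Psi_k(x;\y)}$ is rational of bounded degree.

In a $C^1$ chart of some $S_i$, the measure $\mu$ is equivalent to the Lebesgue measure on a Borel subset of $\R^{n-1}$. As $\Psi_k$ is countably $C^1$, for a.e.\ $(x,\y)$ the map $\Psi_k(\cdot\,;\y)$ has an approximate differential $M(x,\y):\R^{n-1}\to\R^n$ at $x$.

This differential has rank $n-1$ a.e. Indeed, by the area formula the set where the rank is smaller is mapped, up to a null set, into an $\mathcal H^{n-1}$-null set, and preimages of $\mu$-null sets are $\mu$-null. Furthermore, at density points of $\{x:\Psi_k(x;\y)\in S_j\}$ the image of $M(x,\y)$ is tangent to $S_j$. By \eqref{e:tangent} we conclude that, for a.e.\ $(x,\y)$, the image of $M(x,\y)$ is a hyperplane that meets the horizontal space at $\Psi_k(x;\y)$ in $\Ker\nu_{\Psi_k(x;\y)}$.

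By Lemma~\ref{lem:derivative}, for a.e.\ $x$ the entries of $M(x,\cdot)$ are rational of degree at most $2d_k$. The maximal minors of $M(x,\y)$ form a covector $\lambda(\y)$ whose kernel is the above hyperplane. Hence
\[\nu_{\Psi_k(x;\y)}(Y)=\frac{\langle\lambda(\y),Y\rangle}{\langle\lambda(\y),X\rangle}\qquad\text{for }Y\in\g_1,\]
where the polynomial vector fields $X$ and $Y$ are evaluated at $\Psi_k(x;\y)$. This is a rational function of $\y$ of bounded degree.
\end{proof}

Let $L_k(x)\subset\g$ be the real Zariski closure of the image of the rational map $\Psi_k(x;\cdot)$. It is irreducible. Taking $y=0$ in the rational identity \eqref{e:recursion}, we see that $L_k(x)\subset L_{k+1}(x)$. By the standard degree bounds of elimination theory there is $D$, depending only on $\g$, such that the ideal of $L_k(x)$ is generated in degree at most $D$ for all $k\le n$.

For an algebraic set $L$, let $\mathcal P(L)$ be the space of polynomials of degree at most $D$ that vanish on $L$, and set
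\[L^\circ:=\{z\in L:\ XP(z)\ne0\text{ for some }P\in\mathcal P(L)\}.\]
We say that $L$ is \emph{ruled} if for every $z\in L^\circ$ the covector $\nu^L_z:=\nh P(z)/XP(z)$ does not depend on the choice of such a $P$, and
\begin{equation}\label{e:ruled}
z\cdot\Ker\nu^L_z\subset L .
\end{equation}

\begin{proposition}\label{prop:variety}
For $\mu$-a.e.\ $x$ the set $L:=L_n(x)$ is ruled, and for all $k\ge n$ we have $L_k(x)=L$ and
\begin{equation}\label{e:agree}
\Psi_k(x;\y)\in\{z\in L^\circ:\ \nu_z=\nu_z^L\}\qquad\text{for a.e. }\y .
\end{equation}
\end{proposition}

\begin{proof}
We drop $x$ from the notation. For a.e.\ $\y$, the point $z=\Psi_k(\y)$ is a nonsingular point of $L_k$ and the differential of $\Psi_k$ at $\y$ has image $T_zL_k$. At density points of $\{\y:\Psi_k(\y)\in S_i\}$ this image is tangent to $S_i$. By \eqref{e:tangent},
\begin{equation}\label{e:TL}
T_zL_k\cap\g_1\subset\Ker\nu_z\qquad\text{for }z=\Psi_k(\y)\text{ and a.e. }\y .
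\end{equation}
In particular $\dim L_k\le n-1$. Since the $L_k$ are irreducible and increasing, there is $j<n$ with $L_j=L_{j+1}$. Let $L$ denote this set for the moment.

For $z=\Psi_j(\y)$ and a.e.\ $\y$, we have $z\cdot\Ker\nu_z\subset L$ by \eqref{e:recursion}. Hence $\nh P(z)=XP(z)\,\nu_z$ for all $P\in\mathcal P(L)$. These points $z$ are Zariski dense in $L$. It follows that, for $P,P'\in\mathcal P(L)$ and $y\in H$, the identities
\[XP(z)\,\nh P'(z)=XP'(z)\,\nh P(z),\qquad P'\Big(z\cdot\Big(y-\frac{yP(z)}{XP(z)}X\Big)\Big)=0\]
hold at all $z\in L$ with $XP(z)\ne0$. This means that $L$ is ruled.

Assume now that $L_k=L$. For $z=\Psi_k(\y)$ and a.e.\ $\y$, we get from \eqref{e:TL} that $X\notin T_zL$, so that $z\in L^\circ$, and that $\Ker\nu^L_z=T_zL\cap\g_1\subset\Ker\nu_z$. This proves \eqref{e:agree} for this $k$. Then \eqref{e:recursion} and \eqref{e:ruled} give $L_{k+1}=L$, and we conclude by induction on $k\ge j$.
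\end{proof}

\begin{corollary}\label{cor:good}
For $\mu$-a.e.\ $x$ there is a ruled algebraic set $L$ such that \eqref{e:agree} holds for all $k\ge0$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:variety} and Fubini's theorem, for a.e.\ $(x_0,\y)$ the point $x=\Psi_n(x_0;\y)$ has the required property with $L=L_n(x_0)$. This is a measurable condition on $(x_0,\y)$, because $\mathcal P(L_n(x_0))$ is defined by the linear condition that $P\circ\Psi_n(x_0;\cdot)$ vanishes a.e., and so depends measurably on $x_0$. It remains to fix a typical $\y$ and to recall that $\Psi_n(\cdot\,;\y)$ preserves the class of $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The last assertion follows from Propositions~\ref{prop:rational} and~\ref{prop:variety}, and the inclusion in (ii) is \eqref{e:inclusion}. Let $x$ and $L$ be as in Corollary~\ref{cor:good}. Choose $P\in\mathcal P(L)$ such that $g:=XP$ does not vanish at $x$. Set $U:=L\cap\{g\ne0\}$ and $\theta:=\nh P/g$. Then $\theta$ is a rational map on $\g$ with $\theta(X)=1$, and $\theta=\nu^L$ on $U$.

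Let $z\in U$ and consider the bilinear form $B_z(Y,Y'):=(Y\theta)_z(Y')$ on $\g_1$. We have $B_z(\cdot,X)=0$. If $Y\in\Ker\theta_z$, then $P$ vanishes on the line $t\mapsto z\cdot Y^t$ by \eqref{e:ruled}. So does $YP$, and therefore $B_z(Y,Y)=0$. Thus $B_z$ is skew-symmetric on $\Ker\theta_z$. Writing $\widehat Y:=Y-\theta(Y)X$, we define
\[\Omega(Y,Y'):=\tfrac12\,g^4\big(B(\widehat Y,\widehat Y')-B(\widehat Y',\widehat Y)\big)+4g^3\big((Yg)\,\theta(Y')-(Y'g)\,\theta(Y)\big).\]
All denominators cancel, so $\Omega:\g\to\Lambda^2\g_1^*$ is polynomial, of degree bounded in terms of $\g$. The map $\eta:=g^4\theta=g^3\nh P$ is polynomial too, and by construction
\begin{equation}\label{e:transport}
(Y\eta)_z=\Omega_z(Y,\cdot)\qquad\text{for }z\in U,\ Y\in\Ker\theta_z .
\end{equation}
For $\sigma$ large enough in terms of $\g$, Corollary~\ref{cor:integrate} gives an h-affine polynomial $f$ on $\free_{r,\sigma}$ with
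\[f(0)=0,\qquad \nh f(0)=\eta_x,\qquad Y(\nh f)(p)=\Omega_{x\cdot\pi(p)}(Y,\cdot).\]

Call $p\in\free_{r,\sigma}$ \emph{adapted} if $z:=x\cdot\pi(p)$ belongs to $U$, $f(p)=0$ and $\nh f(p)=\eta_z$. The origin is adapted. Let $p$ be adapted and $Y\in\g_1$. Since $f(p\cdot Y)=\eta_z(Y)$, we have $f(p\cdot Y)=0$ if and only if $Y\in\Ker\theta_z$. In that case $z\cdot Y^t\in L$ for all $t$, and \eqref{e:transport} applies at $z\cdot Y^t$ in the direction $Y$ for all but finitely many $t$. Integrating, we get
\[\nh f(p\cdot Y)=\eta_{z\cdot Y}.\]
As $\eta$ vanishes exactly where $g$ does, we have $\nh f(p\cdot Y)\ne0$ if and only if $z\cdot Y\in U$, and then $p\cdot Y$ is adapted.

By induction, $x\cdot\pi(\Leaf(f))$ is the set of the last terms of the sequences
\[z_0=x,\qquad z_i=z_{i-1}\cdot\big(y_i-\theta_{z_{i-1}}(y_i)X\big),\qquad 1\le i\le k,\]
that stay in $U$. For fixed $k$, the corresponding $\y$ form a Zariski open subset of $H^k$, which contains $0$ and hence has full measure. On this set $z_k$ is a continuous function of $\y$, and it agrees a.e.\ with $\Psi_k(x;\y)$ by Corollary~\ref{cor:good}. The closure of its range is therefore the essential range of $\Psi_k(x;\cdot)$. This proves (ii). Finally $\eta_x$ is a non zero multiple of $\nu_E(x)$, so (i) holds after multiplying $f$ by a constant.
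\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyper}]
Let $L=L_n(x)$ be as in Proposition~\ref{prop:variety}, and let $z\in L^\circ$ be nonsingular. The vector fields $y-\nu^L(y)X$, $y\in H$, are tangent to $L$. Modulo $\g_1\oplus\dots\oplus\g_{k-1}$, a bracket of $k$ of these fields equals, at $z$, the bracket in $\g$ of their values at $z$. Hence $\dim L$ is at least the dimension of the subalgebra generated by $\Ker\nu_z^L$, which is $n-1$. So $L$ is an irreducible hypersurface of degree at most $D$ containing $x$.

The map $\Psi_n(x;\cdot)$ is a.e.\ a submersion into $L$ and takes its values in $R$ a.e. Therefore $\mu(L)>0$. Distinct irreducible hypersurfaces intersect in a $\mu$-null set, so only countably many of them can occur.
\end{proof}

\section{Horizontally monotone polynomials}\label{sect:poly}

\subsection{Characterization}

Let $u$ be a non constant polynomial on $\g$. We write $\nh u=q\,\eta$, where $q$ is a polynomial and the components of the polynomial map $\eta:\g\to\g_1^*$ have no common factor. We shall use Lemma~\ref{lem:division} on divisibility by $\eta_x(Y)$, a polynomial in $(x,Y)$. Note that, for $N\in\g_1$ and $k\ge1$, the polynomials $(Y\eta)_x(Y)$ and $(Y^k\eta)_x(N)$ have smaller weighted degree in $x$ than $\eta_x(Y)$. They are therefore divisible by it only if they vanish.

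\begin{proof}[Proof of Theorem~\ref{thm:poly}]
The condition is sufficient because $Yf$ is constant along each line with direction $Y$. Conversely, let $u$ be h-monotone and non constant. If $\eta_x(Y)=0$, the function $t\mapsto Yu(x\cdot Y^t)$ vanishes at $0$ without changing sign. Hence $0=Y^2u(x)=q(x)\,(Y\eta)_x(Y)$. By Lemma~\ref{lem:division} and the remark above,
\begin{equation}\label{e:killing}
(Y\eta)(Y)=0\qquad\text{for all }Y\in\g_1 .
\end{equation}
Lemma~\ref{lem:primitive} gives $f$ with $\nh f=\eta\circ\pi$, and $f$ is h-affine by \eqref{e:killing}.

On a horizontal line with direction $Y$, the function $\eta(Y)$ is constant. If this constant is non zero, then $q$ does not change sign on the line. Any two points of $\{q\ne0\}$ are joined by a horizontal polygonal path. After a small perturbation of its initial point and of its sides, $q\ne0$ at every vertex and $\eta(Y)\ne0$ on every side. Hence $q$ does not change sign on $\g$, and we replace $(q,\eta,f)$ by $(-q,-\eta,-f)$ if necessary.
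\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step3}]
We keep the notation above. If $\eta$ is constant then (ii) holds, so assume it is not. Let $\mathcal A$ be the set of polynomials $v$ on $\g$ such that $\nh v=(\delta v)\,\eta$ for some polynomial $\delta v$. We call a line $t\mapsto x\cdot Y^t$ \emph{tangent} if $\eta_x(Y)=0$. By \eqref{e:killing}, $\eta(Y)$ then vanishes on the whole line. By Lemma~\ref{lem:division}, a polynomial belongs to $\mathcal A$ as soon as it is constant along generic tangent lines. We shall prove that
\begin{equation}\label{e:iterate}
\delta^ku\in\mathcal A\qquad\text{for all }k\ge0 .
\end{equation}

Let $v\in\mathcal A$ and $Y,N\in\g_1$, and set $a:=\delta v$, $h:=\eta(N)$. We have $Nv=ah$ and $Y^kv=(Y^{k-1}a)\,\eta(Y)$. Moreover $N(\eta(Y))=-Yh$ by \eqref{e:killing}. Since the step is at most $3$,
\[(Y^3N-3Y^2NY+3YNY^2-NY^3)\,v=0 .\]
Along a tangent line with direction $Y$ this reads $(ah)'''+3(ah')''-3(a'h')'+a''h'=0$, that is,
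\[a'''h+4a''h'+6a'h''+4ah'''=0 .\]
The coefficients are positive, so the leading terms cannot cancel. Thus, if neither $a$ nor $h$ vanishes identically on the line, their degrees on it satisfy
\begin{equation}\label{e:degrees}
\deg a+\deg h\le2 .
\end{equation}

\emph{Case 1: $Y^2\eta\ne0$ for some $Y$.} Then, for a suitable $N$, we have $\deg h\ge2$ on generic tangent lines. By \eqref{e:degrees}, $\delta v\in\mathcal A$ for all $v\in\mathcal A$, which gives \eqref{e:iterate}.

\emph{Case 2: $Y^2\eta=0$ for all $Y$.} Then, for a suitable $N$, we have $\deg h=1$ on generic tangent lines. On such lines $q$ is affine by \eqref{e:degrees}, and non negative, hence constant. So $\delta u=q\in\mathcal A$. It now suffices to show that if $v$ and $a=\delta v$ belong to $\mathcal A$, then so does $b:=\delta a$.

The third horizontal derivatives of $f$ are alternating, so every word of length at least $3$ in $Y$ and $N$ annihilates $f$. Set $Z:=[Y,N]$ and $T:=[N,Z]$. Computing on $\free_{r,\sigma}$, we find successively
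\begin{gather*}
Zv=a\,Zf,\qquad Za=b\,Zf+(Yb)\,h-(Nb)\,\eta(Y),\\
Tv=h\,(b\,Zf-Za)=-h^2\,Yb+h\,(Nb)\,\eta(Y).
\end{gather*}
Since $[Y,T]=0$ in $\g$, we also have $YTv=T(a\,\eta(Y))=(Ta)\,\eta(Y)$. Hence $h^2b'$ is constant on tangent lines. On a generic one, $h$ is a non constant polynomial, so $b'=0$. Thus $b\in\mathcal A$, and \eqref{e:iterate} follows.

The operator $\delta$ lowers the weighted degree, so there is $j$ such that $\delta^{j+1}u$ is a non zero constant $c$. Then $(\delta^ju)\circ\pi-cf$ is constant, and $f$ descends to $\g$. Finally, if $\delta v$ is a polynomial in $f$ then so is $v$. By descending induction, $u$ is a polynomial in $f$.
\end{proof}

\subsection{Examples}

By Lemma~\ref{lem:primitive}, any h-affine polynomial $f$ and any polynomial $q\ge0$ give rise to an h-monotone polynomial on a free Carnot algebra of large step. We now take one such pair and pass to a small quotient.

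\begin{proof}[Proof of Theorem~\ref{thm:example}]
Equip $\g_1=\R^4$ with its standard scalar product and with the form $\omega:=e^{12}+e^{34}$. Write $x\in\R^4$ for the first layer component of a point of $\free_{4,4}$. By Lemma~\ref{lem:primitive} there are polynomials $f$ and $v$ on $\free_{4,4}$, of weighted degrees $2$ and $4$, such that
\[Yf=\omega(x,Y),\qquad Yv=|x|^2\,\omega(x,Y)\qquad\text{for }Y\in\g_1 .\]
The function $f$ is h-affine, and
\[[Y',Y'']v=2\langle x,Y'\rangle\,\omega(x,Y'')-2\langle x,Y''\rangle\,\omega(x,Y')+2|x|^2\omega(Y',Y'').\]
For $B$ in the derived algebra we have $[Y,B]v=Y(Bv)$, because $Yv$ depends only on $x$. Thus $Bv$ is a linear function of $x$ when $B$ is in the third layer, and a constant when $B$ is in the fourth. The elements of these two layers that annihilate $v$ span a graded ideal. Let $\g$ be the quotient by this ideal. Both $f$ and $v$ descend to $\g$, and $B\mapsto Bv$ embeds $\g_3$ in $(\R^4)^*$ and $\g_4$ in $\R$.

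From the formula above we get
\begin{align*}
[e_1,[e_1,e_2]]v&=8x_1,& [e_2,[e_1,e_2]]v&=8x_2,\\
[e_1,[e_2,e_3]]v&=-2x_3,& [e_1,[e_1,e_3]]v&=-2x_4 .
\end{align*}
So the layers of $\g$ have dimensions $4,6,4,1$, and the subalgebra generated by $e_1,e_2,e_3$ contains $\g_3\oplus\g_4$. The construction is invariant under $U(2)$, which acts transitively on hyperplanes. Hence every hyperplane of $\g_1$ generates a subalgebra containing $\g_3\oplus\g_4$. A set with constant horizontal normal is therefore invariant under $\g_3\oplus\g_4$. It comes from a set with constant normal in a step-2 algebra, which is a vertical half-space by \cite{FSSC}. Thus $\g$ is semigenerated.

For a smooth non decreasing function $\varphi:\R\to\R$, set $E_\varphi:=\{f+\varphi(v)<0\}$. Since
\[\nh(f+\varphi(v))=\big(1+\varphi'(v)\,|x|^2\big)\,\nh f,\]
this set is precisely monotone. The Euclidean differentials of $f$ and $v$ are independent everywhere, because $f$ is linear and non zero, and $\g_4$ annihilates $f$ but acts on $v$ by non zero constants. Hence $\partial E_\varphi$ is a smooth hypersurface. The map $(f,v)$ is onto $\R^2$, so for $\varphi=\exp$ this hypersurface projects onto a transcendental curve and is not algebraic.

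Finally take $\varphi(t)=t$ and $u:=f+v$. If $E_\varphi$ agreed a.e.\ with a sublevel set of an h-affine polynomial, there would be an h-affine polynomial $F\ne0$ vanishing on $\{u=0\}$. Choose $p\in\g$ with $F(p)\ne0$, $u(p)\ne0$ and first layer component $x\ne0$. The set $C:=\{Y\in\g_1:u(p\cdot Y)=0\}$ is given by
\begin{equation}\label{e:cubic}
\omega(x,Y)\Big(1+|x|^2+\langle x,Y\rangle+\tfrac13|Y|^2\Big)=-u(p),
\end{equation}
and it is contained in $\Pi:=\{Y:\ F(p)+YF(p)=0\}$. Every line $\R Y$ with $\omega(x,Y)\ne0$ meets $C$, since \eqref{e:cubic} is cubic on it. It follows that $\Pi=\{\omega(x,\cdot)=c\}$ for some $c\ne0$, and that $C=\Pi$. But the left-hand side of \eqref{e:cubic} is unbounded on $\Pi$, a contradiction.
\end{proof}

Both $f$ and $v$ are constant on the leaves of $E_\varphi$, and $\varphi$ only decides which leaves occur. This shows that the h-affine function in Theorem~\ref{thm:main} must be allowed to depend on the leaf, even in semigenerated algebras.

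\section{Appendix about polynomials and rational functions}\label{sect:appendix}

Let $\mathcal R_d$ be the set of functions on $\R^l$ that agree a.e.\ with a quotient $P/Q$ of polynomials of degree at most $d$, with $Q\ne0$.

\begin{lemma}\label{lem:closed}
The set $\mathcal R_d$ is closed under a.e.\ convergence to a finite limit.
\end{lemma}

\begin{proof}
Let $P_i/Q_i\to\psi$ a.e. After normalizing the pairs $(P_i,Q_i)$ and passing to a subsequence, they converge to some $(P,Q)\ne(0,0)$. Then $P=\psi Q$ a.e., which forces $Q\ne0$.
\end{proof}

\begin{lemma}\label{lem:derivative}
Let $A\subset\R^k$ be a Borel set and let $\psi:A\times\R^l\to\R$ be a Borel function with $\psi(x,\cdot)\in\mathcal R_d$ for all $x\in A$. Let $x_0\in A$ be a density point. Assume that, for a.e.\ $\y$, the function $\psi(\cdot,\y)$ has an approximate differential $M(\y)$ at $x_0$. Then $M(\cdot)e\in\mathcal R_{2d}$ for all $e\in\R^k$.
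\end{lemma}

\begin{proof}
As $\rho\to0$, the functions $(\psi(x_0+\rho e,\y)-\psi(x_0,\y))/\rho$ converge to $M(\y)e$ locally in measure in $(e,\y)$, by dominated convergence. Along a suitable sequence $\rho_i\to0$ and for a.e.\ $e$, we thus have $x_0+\rho_ie\in A$ for large $i$, with convergence for a.e.\ $\y$. The difference quotients belong to $\mathcal R_{2d}$. Lemma~\ref{lem:closed} gives the conclusion for a.e.\ $e$, and then for all $e$.
\end{proof}

\begin{lemma}\label{lem:division}
Let $\eta:\g\to\g_1^*$ be a non zero polynomial map whose components have no common factor. Then the polynomial $\eta_x(Y)$ on $\g\times\g_1$ is prime, and it divides every polynomial that vanishes on its real zero set.
\end{lemma}

\begin{proof}
It is irreducible because it is linear in $Y$ with coprime coefficients. Choose coordinates with $\eta_1\ne0$. Given a polynomial $G$, division in the variable $Y_1$ yields $\eta_1^kG=G_1\,\eta(Y)+G_2$, where $G_2$ does not depend on $Y_1$. If $G$ vanishes on the zero set, then $G_2$ vanishes wherever $\eta_1\ne0$, so $G_2=0$. Since $\eta(Y)$ does not divide $\eta_1$, it divides $G$.
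\end{proof}

\end{document}
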